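\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{examples}{Examples}[section]
\newtheorem{remark}{Remark}[section]

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\bx{{\bf x}}
\def\by{{\bf y}}

\title{From binary de Bruijn words to the half-iterate of the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(n)$ be the length of the shortest prefix of an infinite binary word that contains all binary words of length $n$.
The counting bound $2^n+n-1$ cannot be attained at all orders at once.
Shallit asked how close one can come, and obtained $A(n)=2^n+O(2^n(\log n)/n)$.
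We show that the answer is given by a function $h$ with $h(h(t))=\log_2 t$.
There is a computable word with $A(n)\le 2^n+2^{\,n-(1-o(1))h(n)}$, while every word satisfies $A(n)\ge 2^n+2^{\,n-(1+o(1))h(n)}$ for infinitely many $n$.
In particular the error can be made smaller than $2^n/n^C$ for every $C$, but it is never $O(c^n)$ with $c<2$.
Both bounds come from a criterion that decides, for every sufficiently regular function, whether it can occur as the saving in the exponent.
\end{abstract}

\begin{center}
{\bf Running head:} Almost de Bruijn infinite words.\\
{\bf Subject class:} 68R15, 94A55, 05D40, 60C05.
\end{center}

\tableofcontents

\section{Introduction: the appearance function}

Think of a lock with two keys, which opens as soon as the last $n$ keys pressed spell a secret code.
Someone who knows $n$ can type a de Bruijn word \cite{dB} and is sure to open it within $2^n+n-1$ strokes.
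Someone who does not know $n$ has to commit to a single infinite sequence of strokes, which must serve all lengths at the same time.
This paper measures the price of not knowing the length.

We write $\bx[i,j)=x_i\cdots x_{j-1}$ for the factors of a word $\bx=x_0x_1\cdots$.
Letters are elements of $\F_2=\{0,1\}$, and $\log$ is the logarithm in base $2$.

\begin{definition}
Let $\bx$ be an infinite binary word. Its \emph{appearance function} $A_\bx(n)$ is the least $N$ such that $\bx[0,N)$ contains every binary word of length $n$, and is infinite if there is no such $N$.
The \emph{excess} and the \emph{deficit} of $\bx$ at order $n$ are
$$
E_\bx(n)=A_\bx(n)-(2^n+n-1),\qquad
D_\bx(n)=2^n-\#\{\bx[i,i+n):0\le i<2^n\}.
$$
\end{definition}

Every word missed by the first $2^n$ positions has to start at one of the next $E_\bx(n)$ positions, so that
\begin{equation}\label{DE}
0\le D_\bx(n)\le E_\bx(n).
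\end{equation}
As an illustration, let $\bx$ begin with $01100010111$.
The prefixes $01$ and $01100$ are de Bruijn words of orders $1$ and $2$, hence $E_\bx(1)=E_\bx(2)=0$.
At order $3$ the factor $011$ is read a second time in order to reach $111$, and $D_\bx(3)=E_\bx(3)=1$.

The loss in this example cannot be avoided.
Becher and Heiber \cite{BH} proved that over three or more letters there are infinite words with no excess at any order.
Over two letters a de Bruijn word of order $n\ge2$ extends to one of order $n+2$, but never to one of order $n+1$.
Shallit \cite{Sh} raised the question of how close a binary word can come to being de Bruijn at all orders.
He constructed a computable word with
\begin{equation}\label{shallit}
E_\bx(n)=O\bigl(2^n(\log n)/n\bigr).
\end{equation}
We know of no earlier lower bound beyond the fact that the excess cannot vanish at two consecutive orders $n,n+1$ with $n\geq2$.

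We answer this question by proving three theorems and combining them.
The first is a rigidity statement.
If the deficit is small, the set of factors read up to order $n$ nearly determines the set read up to order $n+1$, through a linear rule over $\F_2$.
This rule is nilpotent on sequences whose period is a power of two, and that forces a large deficit somewhere.
The second theorem goes the other way: it turns any sparse perturbation of the linear rule into an infinite word, whose excess is controlled by the number of cycles of the perturbed rule.
The third shows that a sparse random perturbation leaves few cycles.

The two bounds meet at a half-iterate $h$ of the logarithm, that is, a solution of $h(h(t))=\log t$.
We obtain a computable word with
$$
E_\bx(n)\le 2^{\,n-(1-o(1))h(n)},
$$
and we show that for every word and every $\delta>0$
$$
E_\bx(n)\ge D_\bx(n)>2^{\,n-(1+\delta)h(n)}\quad\text{for infinitely many } n .
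$$
The function $h$ grows faster than every power of $\log n$ and more slowly than every positive power of $n$.
More generally, Theorem \ref{main} says that a regular function $\varphi$ can replace $h$ in the first display if and only if $\limsup \varphi(\varphi(t))/\log t\le1$.

Here is an informal reason for the composition $\varphi\circ\varphi$.
From order $m$ on, the linear rule may be broken at a proportion of about $2^{-\varphi(m)}$ of the positions.
Most sequences of period $\ell$ do not notice this while $\ell$ is well below $2^{\varphi(m)}$.
Those sequences then cause about $2^{\ell}$ repetitions by order $\ell+m$, so $\varphi(\ell)$ cannot be much larger than $m$.

Let us place these results among the earlier ones.
The appearance function was studied in \cite{CRS}.
Fishman, Merrill and Simmons \cite{FMS} considered words that are exactly de Bruijn on a set of orders with bounded gaps.
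Such words show that our lower bound cannot hold for all $n$.
Repke and Rytter \cite{RR} constructed, for each $n$, a de Bruijn word of order $n+1$ whose excess at order $n$ is one letter, so two consecutive orders are almost compatible.
The obstruction found here involves a long run of consecutive orders.
The linear rule is the difference map of Lempel \cite{Le}.
Two ideas in our construction are taken from the proof of \eqref{shallit} in \cite{Sh}: sorting the words according to the cycles of the iterated difference map, and writing separately the words that are left out.
Altering a feedback function at one state in order to rearrange cycles is a classical device for shift registers \cite{Go}.

Section 2 introduces the growth scale.
Rigidity is proved in Section 3.
The construction is described in Section 4, and its cycles are counted in Section 5.
Section 6 contains the main theorem and an application to the doubling map.

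\section{The half-logarithm}

We first fix the class of functions with which the excess will be compared.

\begin{definition}\label{regular}
A function $\varphi:[t_0,\infty)\to(0,\infty)$, where $t_0\ge2$, is \emph{regular} if $\varphi(t)/\log t$ is non-decreasing and unbounded, and $\varphi(2t)/\varphi(t)\to1$ as $t\to\infty$.
\end{definition}

A regular function is increasing and satisfies
\begin{equation}\label{slow}
\varphi(ct)\sim\varphi(t)\ \text{ for each fixed } c>0,\qquad \log t=o(\varphi(t)),\qquad \varphi(t)=t^{o(1)} .
\end{equation}
Its positive multiples are regular as well.

Functional square roots of the exponential and of the logarithm are classical and are not unique; see \cite{Kn}.
Any regular solution would serve our purpose. The following one is explicit.

\begin{definition}\label{defh}
The \emph{half-logarithm} $h:[8,\infty)\to[4,\infty)$ is given by
$$
h(t)=\begin{cases} t/2 & 8\le t\le 16,\\ 2\log t & 16\le t\le 256,\\ 2^{h(\log t)} & t\ge256 .\end{cases}
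$$
\end{definition}

\begin{lemma}\label{lemh}
We have $h(h(t))=\log t$ for $t\ge16$, and $h$ is regular on $[256,\infty)$.
\end{lemma}

\begin{proof}
The pieces agree at $16$ and $256$, so $h$ is continuous, increasing and piecewise smooth.
Write $u=\log t$. Each induction below passes from $u$ to $t$.

The identity is checked directly on $[16,256]$, and on $[256,2^{16}]$, where $h(t)=\sqrt t$.
For $t\ge2^{16}$ we have $h(u)\ge8$, so $h(h(t))=2^{h(h(u))}=2^{\log u}=u$.

The bounds $1+\log t\le h(t)\le t/2$ hold on $[8,256]$.
If they hold at $u\ge 8$, then $2\log t\le h(t)\le\sqrt t$, so they hold at $t$.
In particular $h(t)/t\to0$ and $h(t)\ge2\log t$ for $t\ge16$. The latter gives $h(t)\ge(\log t)^2$ for $t\ge2^{16}$.

Away from the break points,
$$
\frac1{t\ln2}\le h'(t)\le\frac{h(t)}t .
$$
This is clear on $[8,256]$. It propagates because $h'(t)=h(t)h'(u)/t$, $h(t)\ge u$ and $h(u)\le u$.
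By the left inequality, $h(t)/\log t=2^{h(u)-\log u}$ is non-decreasing for $t\ge256$.
By the right one, $\log\bigl(h(2t)/h(t)\bigr)=h(u+1)-h(u)\to0$.
\end{proof}

\begin{examples}\label{exscale}
\leavevmode
\begin{itemize}
\item[(a)] For $C>1$ the function $\varphi(t)=(\log t)^C$ is regular, and $\varphi(\varphi(t))=(C\log\log t)^C=o(\log t)$.
\item[(b)] For $0<\alpha<1$ the function $\varphi(t)=2^{(\log t)^\alpha}$ is regular for large $t$, and $\varphi(\varphi(t))=2^{(\log t)^{\alpha^2}}$ grows faster than $\log t$.
\item[(c)] The half-logarithm eventually exceeds every function in (a) and is eventually below every function in (b).
Indeed $\log h(t)=h(\log t)$, and \eqref{slow} applies to $h$.
\end{itemize}
\end{examples}

\section{Rigidity}

In this section $\bx$ is an arbitrary infinite binary word and $D=D_\bx$.
The main result bounds a weighted sum of deficits from below.

\begin{theorem}\label{rigid}
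For every $m\ge1$ and every power of two $\ell$,
$$
\sum_{n=m}^{m+\ell}\frac{D(n)+1}{2^{\min(n,\ell)}}\ \ge\ \frac1{9\ell}.
$$
\end{theorem}

The proof uses the following sets, and two lemmas about them.

\begin{definition}
For $n\ge1$ let $S_n=\{\bx[i,i+n+1):0\le i<2^n\}$.
Define $s_n:\{0,1\}^{n+1}\to\F_2$ by $s_n=0$ on $S_n$ and $s_n=1$ elsewhere.
Let $B_n$ be the set of words $awb$, with $a,b$ letters and $|w|=n$, such that
$$
s_{n+1}(awb)\ne s_n(aw)+s_n(wb).
$$
Let $R_n$ be the set of words occurring at least twice among the factors $\bx[i,i+n)$, $0\le i\le2^n$.
\end{definition}

Call a position $i<2^n$ a \emph{repeat of order $n$} if $\bx[i,i+n)$ also starts at an earlier position.
There are exactly $D(n)$ such positions. In particular $|R_n|\le D(n)+1$.

\begin{lemma}\label{linear}
$|B_n|\le4D(n)+5D(n+1)+4$.
\end{lemma}

\begin{proof}
Let $G=\{awb: s_n(aw)=s_n(wb)\}$. Then $B_n$ is the symmetric difference of $G$ and $S_{n+1}$.

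Put $u_i=\bx[i,i+n+1)$. We have $s_n(u_i)=0$ for $i<2^n$.
For $2^n\le i<2^{n+1}$ we have $s_n(u_i)=1$, unless $i$ is a repeat of order $n+1$.
So, for $i<2^{n+1}$, the factor $\bx[i,i+n+2)$ belongs to $G$ unless $i\in\{2^n-1,\,2^{n+1}-1\}$ or one of $i$, $i+1$ is such a repeat.
Therefore
$$
|S_{n+1}\setminus G|\le2D(n+1)+2 .
$$
Looking at prefixes of length $n+1$, we also get $|S_{n+1}|\ge2^{n+1}-D(n+1)$.

If $s_n(w0)\ne s_n(w1)$, exactly two of the four words $awb$ belong to $G$.
There are $D(n)$ words $w$ for which neither $w0$ nor $w1$ is in $S_n$, and at most $D(n)$ for which both are.
Hence $|G|\le2^{n+1}+4D(n)$.
The lemma follows from $|B_n|=|G|-|S_{n+1}|+2|S_{n+1}\setminus G|$.
\end{proof}

\begin{lemma}\label{loop}
If all factors of length $n+1$ of $\by\in\{0,1\}^\Z$ belong to $S_n$, then $\by$ has a factor in $R_n$.
\end{lemma}

\begin{proof}
Let $i$ be the least position such that $w=\bx[i,i+n)$ is a factor of $\by$.
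Since $\by$ is two-sided, it has a factor $aw$, and $aw=\bx[j,j+n+1)$ for some $j<2^n$.
The word $\bx[j,j+n)$ is a factor of $\by$, so $j\ge i$.
Thus $w$ starts at the two positions $i<j+1\le2^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\by\in\{0,1\}^\Z$ satisfy $y_{t+\ell}=y_t$ for all $t$, and put $z_n(t)=s_n(y_t\cdots y_{t+n})$.
Let $\Delta z(t)=z(t)+z(t+1)$ be the difference operator over $\F_2$.
Suppose that $\by$ has no factor in $B_m\cup\dots\cup B_{m+\ell-1}$.
Then $z_{n+1}=\Delta z_n$ for $m\le n<m+\ell$. Because $\ell$ is a power of two,
$$
z_{m+\ell}(t)=\Delta^\ell z_m(t)=z_m(t)+z_m(t+\ell)=0\qquad\text{for all } t.
$$
By Lemma \ref{loop}, $\by$ has a factor in $R_{m+\ell}$.
So each of the $2^\ell$ sequences $\by$ of period $\ell$ has a factor in $B_m\cup\dots\cup B_{m+\ell-1}\cup R_{m+\ell}$.

Now choose $\by$ uniformly among them and put $\omega_n=2^{-\min(n,\ell)}$.
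A given word of length at least $n$ is a factor of $\by$ with probability at most $\ell\omega_n$.
The union bound and Lemma \ref{linear} give
\begin{align*}
\frac1\ell&\le\sum_{n=m}^{m+\ell-1}\Bigl[(4D(n)+4)\,\omega_n+5D(n+1)\,\omega_{n+1}\Bigr]+(D(m+\ell)+1)\,\omega_{m+\ell}\\
&\le9\sum_{n=m}^{m+\ell}(D(n)+1)\,\omega_n .\qedhere
\end{align*}
\end{proof}

\section{Perturbed differences}

Lemma \ref{linear} shows that a word with small deficit must follow the difference rule, apart from a few exceptions.
We now choose the exceptions first and build the word afterwards.

\begin{definition}\label{pert}
A \emph{perturbation} is a sequence of functions $e_n:\{0,1\}^{n-1}\to\F_2$, $n\ge1$.
We write $|e_n|$ for the size of the support of $e_n$, and $|e_0|=0$.
Define $r_n:\{0,1\}^{n+1}\to\F_2$ by $r_0(a)=a$ and
\begin{equation}\label{rec}
r_n(awb)=r_{n-1}(aw)+r_{n-1}(wb)+e_n(w),\qquad |w|=n-1 .
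\end{equation}
Let $X_n$ (respectively $Y_n$) be the set of sequences in $\{0,1\}^\Z$ such that $r_n$ equals $0$ (respectively $1$) on all their factors of length $n+1$.
Let $c_n$ be the number of orbits of the shift on $Y_n$.
\end{definition}

By induction, for $n\ge1$ the function $r_n(awb)$ is $a+b$ plus a function of $w$.
So any $n$ consecutive letters extend in exactly one way to an element of $X_n$, and in exactly one way to an element of $Y_n$.
Both sets have $2^n$ elements and are permuted by the shift, hence consist of periodic sequences.
A word of length at least $n+1$ occurs in an element of $X_n$ (respectively $Y_n$) if and only if $r_n$ equals $0$ (respectively $1$) on all its factors of length $n+1$.
These facts also hold for $n=0$, where $X_0$ and $Y_0$ consist of the constant sequences $0$ and $1$.

\begin{examples}
\leavevmode
\begin{itemize}
\item[(a)] If all $e_n$ vanish, then $X_n$ is the kernel of $\Delta^n$ and $X_{n+1}=X_n\cup Y_n$. These are the sets used in \cite{Sh}.
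All orbits of $Y_n$ have as length the least power of two greater than $n$, so $c_n$ has order $2^n/n$.
\item[(b)] If $e_1=e_2=0$, then $Y_2$ is the single orbit of $\cdots00110011\cdots$.
If instead $e_1=0$ and $e_2(w)=w$, then $r_2(awb)=a+w+b$, and $Y_2$ consists of the orbits of $\cdots111\cdots$ and $\cdots001001\cdots$.
\end{itemize}
\end{examples}

\begin{theorem}\label{assembly}
For every perturbation there is an infinite binary word $\bx$, computable from the perturbation, such that for all $N\ge1$
$$
A_\bx(N)\le2^N+2N^3\sum_{n=0}^{N-1}\bigl(c_n+|e_n|\bigr).
$$
\end{theorem}

\begin{proof}
Let $U_n$ be a concatenation of one least period from each orbit of $Y_n$, so that $|U_n|=2^n$.
Let $M_N$ be the number of words of length $N$ that occur in none of $U_0,\dots,U_{N-1}$, and let $P_N$ be their concatenation.
Put
$$
\bx=U_0P_1U_1P_2U_2P_3\cdots .
$$
The prefix ending with $P_N$ contains all words of length $N$, and its length is less than $2^N+\sum_{j\le N}jM_j$.
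It is therefore enough to prove that
\begin{equation}\label{missing}
M_N\le2N\sum_{n=0}^{N-1}\bigl(c_n+|e_n|\bigr).
\end{equation}

Write $\mathcal F(V)$ for the set of factors of length $N$ of the sequences in $V$.
Every word of length $N$ lies in $\mathcal F(X_{N-1})\cup\mathcal F(Y_{N-1})$.
Let $1\le n\le N-1$ and $u\in\mathcal F(X_n)$.
Suppose that $e_n(w)=0$ for every factor $awb$ of $u$ of length $n+1$.
Then \eqref{rec} shows that $r_{n-1}$ is constant on the factors of $u$ of length $n$, so $u\in\mathcal F(X_{n-1})\cup\mathcal F(Y_{n-1})$.
Otherwise $u$ has a factor $awb$ with $e_n(w)=1$. The position of this factor and the word $aw$ determine $u$, so this happens for at most $2N|e_n|$ words $u$.
Descending from $n=N-1$ to $n=1$, we find that all but at most $2N\sum_{n<N}|e_n|$ words of length $N$ lie in
$$
\{0^N\}\cup\mathcal F(Y_0)\cup\dots\cup\mathcal F(Y_{N-1}).
$$
For each orbit of $Y_n$, at most $N$ of its factors of length $N$ fail to occur inside the period written in $U_n$.
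Hence $M_N\le1+N\sum_{n<N}(c_n+2|e_n|)$. As $c_0=1$, this gives \eqref{missing}.
\end{proof}

\section{The number of cycles}

To use Theorem \ref{assembly} we need a perturbation that is sparse and still leaves few cycles.
We choose it at random.
The next theorem says that a perturbation of density $\varepsilon_m$ at order $m$ takes effect once the order exceeds a polynomial in $m$ times $1/\varepsilon_m$.

\begin{theorem}\label{cycles}
Let the values $e_i(w)$ be independent, with $\P(e_i(w)=1)=\varepsilon_i\in(0,1/2]$.
If $m\ge2$ and $n\ge4m^3/\varepsilon_m$, then
$$
\E\,c_n\le5\cdot2^{\,n-m/3}.
$$
\end{theorem}

We need to know that a shift register with rare errors forgets its initial state, whatever its feedback.
The proof is the usual energy estimate for a product of projections, in the spirit of \cite{Ha}.

\begin{lemma}\label{mix}
Let $0<\varepsilon\le1/2$, and let $f_1,f_2,\dots$ be arbitrary functions from $\{0,1\}^{m-1}$ to $\F_2$.
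Consider the Markov chain on $\{0,1\}^m$ whose $t$-th step sends $aw$ to $wb$, where $b=a+f_t(w)+\xi_t$ and the $\xi_t$ are independent with $\P(\xi_t=1)=\varepsilon$.
From any initial state, after $d\ge2m^3/\varepsilon$ steps every state has probability at most $2^{1-m}$.
\end{lemma}

\begin{proof}
We work with real functions on $\{0,1\}^m$ and the Euclidean norm.
Let $V_t$ be the isometry that transports a function by the bijection $aw\mapsto w(a+f_t(w))$.
Let $\Pi$ be the orthogonal projection that averages over the last letter.
The $t$-th step acts on distributions as $\bigl(\Pi+(1-2\varepsilon)(I-\Pi)\bigr)V_t$, and it preserves the uniform distribution.
The operator $Q=\Pi V_t$ does not depend on $t$, since $Qg(wb)=\frac12\bigl(g(0w)+g(1w)\bigr)$.
It is a contraction, and $Q^mg=0$ whenever the values of $g$ sum to zero.

Let $g_t$ be the law after $t$ steps minus the uniform law, and put $v_t=(I-\Pi)V_tg_{t-1}$. Then
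$$
g_t=Qg_{t-1}+(1-2\varepsilon)v_t,\qquad
\|g_{t-1}\|^2-\|g_t\|^2=4\varepsilon(1-\varepsilon)\|v_t\|^2\ge2\varepsilon\|v_t\|^2 .
$$
Iterating the first identity $m$ times gives $\|g_{s+m}\|\le\sum_{t=s+1}^{s+m}\|v_t\|$. By the Cauchy--Schwarz inequality,
$$
\|g_{s+m}\|^2\le m\sum_{t=s+1}^{s+m}\|v_t\|^2\le\frac m{2\varepsilon}\bigl(\|g_s\|^2-\|g_{s+m}\|^2\bigr).
$$
Since $1+z\ge2^z$ on $[0,1]$, it follows that $\|g_{s+m}\|\le2^{-\varepsilon/m}\|g_s\|$.
Also $\|g_0\|\le1$, and the norms do not increase.
So $\|g_d\|\le2^{-m}$ as soon as $d\ge m\lceil m^2/\varepsilon\rceil$, which holds for $d\ge2m^3/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}]
Condition throughout on $e_1,\dots,e_{m-1}$. Put $k=m-1$ and $L=\lfloor2^{m/3}\rfloor$. Note that $m\le n/2$.
Let $\by$ be the element of $Y_n$ whose letters $y_0,\dots,y_{n-1}$ are uniform and independent of the perturbation, and let $p$ be its least period.
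Then $\E\,c_n=2^n\,\E(1/p)$.
Call a sequence \emph{good} if its factors of length $k$ starting at $0,1,\dots,L$ are distinct.
If $\by$ is good then $p>L$. Thus it suffices to prove that
\begin{equation}\label{goal}
\P(\by\text{ is not good})\le4L^2\,2^{-m},
\end{equation}
for then $\E(1/p)\le1/(L+1)+4L^22^{-m}\le5\cdot2^{-m/3}$.

\medskip\noindent\emph{The recursion.}
Write $\nabla z(t)=z(t)+z(t-1)$ and $\eta_i(t)=e_i(y_{t-i+1}\cdots y_{t-1})$ for $t\ge i$.
For $t\ge m$ put
\begin{align*}
q_\by(t)&=r_{m-1}(y_{t-m}\cdots y_{t-1})+r_{m-1}(y_{t-m+1}\cdots y_t)\\
&=y_{t-m}+y_t+f(y_{t-m+1}\cdots y_{t-1}),
\end{align*}
where the function $f$ is fixed by the conditioning.
Applying \eqref{rec} at the orders $m,\dots,n$, the condition $r_n(y_{t-n}\cdots y_t)=1$ becomes
\begin{equation}\label{quenched}
\nabla^{n-m}(q_\by+\eta_m)(t)+\sum_{i=m+1}^n\nabla^{n-i}\eta_i(t)=1,\qquad t\ge n .
\end{equation}

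\medskip\noindent\emph{Independent errors.}
Let $\xi_i(t)$, for $m\le i\le n$ and $t\ge i$, be independent with $\P(\xi_i(t)=1)=\varepsilon_i$.
Define $\tilde\by=\tilde y_0\tilde y_1\cdots$ by taking its first $n$ letters uniform and independent of $\xi$, and requiring
\begin{equation}\label{annealed}
\nabla^{n-m}(q_{\tilde\by}+\xi_m)(t)+\sum_{i=m+1}^n\nabla^{n-i}\xi_i(t)=1,\qquad t\ge n .
\end{equation}
For fixed $\xi$, the left side is $\tilde y_{t-n}+\tilde y_t$ plus a function of the letters in between. So \eqref{annealed} determines $\tilde y_t$.

Let $u$ be a word of length $L+k$ whose factors of length $k$ are distinct. We claim that
\begin{equation}\label{same}
\P(\by[0,L+k)=u)=\P(\tilde\by[0,L+k)=u).
\end{equation}
This is clear if $L+k\le n$.
Otherwise, the first event says that the first $n$ letters agree with $u$, and that \eqref{quenched} holds for $n\le t<L+k$ with $u$ in place of $\by$.
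For each $i\ge m$, these equations evaluate $e_i$ at factors of $u$ of length $i-1\ge k$, and such factors at different positions are different words.
The values $\eta_i(t)$ involved therefore have the same joint law as the $\xi_i(t)$, which proves \eqref{same}.
Summing over $u$, we see that $\by$ and $\tilde\by$ are good with the same probability.

Fix $j\ge0$ and $d\ge1$. We show that
\begin{equation}\label{pair}
\P\bigl(\tilde\by[j,j+k)=\tilde\by[j+d,j+d+k)\bigr)\le2^{2-m}.
\end{equation}
The union bound over the $\binom{L+1}2\le L^2$ pairs of positions then gives \eqref{goal}.

\medskip\noindent\emph{The case $d\le n-k$.}
For fixed $\xi$, equation \eqref{annealed} sends each block $\tilde\by[t,t+n)$ to the next one by a bijection.
So $\tilde\by[j,j+n)$ is uniform. It contains both factors in \eqref{pair}, and they agree with probability exactly $2^{-k}$.

\medskip\noindent\emph{The case $d>n-k$.}
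Put $z(t)=q_{\tilde\by}(t)+\xi_m(t)$ for $t\ge m$.
For fixed $\xi$, the map
$$
\tilde\by[0,n)\longmapsto\bigl(\tilde\by[0,m),\,z(m),\dots,z(n-1)\bigr)
$$
is a bijection of $\{0,1\}^n$. Hence the vector on the right is uniform and independent of $\xi$.
By \eqref{annealed}, the whole sequence $z$ is a function of $z(m),\dots,z(n-1)$ and of the $\xi_i$ with $i>m$.
Consequently $z$, $\tilde\by[0,m)$ and $\xi_m$ are independent.
Conditionally on $z$, the relation
$$
\tilde y_t=\tilde y_{t-m}+f(\tilde y_{t-m+1}\cdots\tilde y_{t-1})+z(t)+\xi_m(t),\qquad t\ge m,
$$
shows that the blocks $\tilde\by[t,t+m)$ form a chain as in Lemma \ref{mix}, with $\varepsilon=\varepsilon_m$.
We have $d>n/2\ge2m^3/\varepsilon_m$.
Given the block at position $j$, the event in \eqref{pair} allows two values for the block at position $j+d$, and each has probability at most $2^{1-m}$.
This proves \eqref{pair}.
\end{proof}

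\section{The optimal excess}

We can now decide which regular functions are attainable.

\begin{theorem}\label{main}
For a regular function $\varphi$ the following are equivalent.
\begin{itemize}
\item[(a)] $\displaystyle\limsup_{t\to\infty}\frac{\varphi(\varphi(t))}{\log t}\le1$.
\item[(b)] Some infinite binary word satisfies $E_\bx(n)\le2^{\,n-(1-o(1))\varphi(n)}$ as $n\to\infty$.
\item[(c)] Some infinite binary word satisfies $D_\bx(n)\le2^{\,n-(1-o(1))\varphi(n)}$ as $n\to\infty$.
\end{itemize}
If {\rm(a)} holds and $\varphi$ is computable, the word in {\rm(b)} can be taken computable.
\end{theorem}

\begin{corollary}\label{half}
Let $h$ be the half-logarithm.
\begin{itemize}
\item[(a)] There is a computable infinite binary word with $E_\bx(n)\le2^{\,n-(1-o(1))h(n)}$.
\item[(b)] For every infinite binary word and every $\delta>0$, there are infinitely many $n$ with $E_\bx(n)\ge D_\bx(n)>2^{\,n-(1+\delta)h(n)}$.
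\end{itemize}
\end{corollary}

\begin{proof}
By Lemma \ref{lemh}, the function $\varphi=h$ satisfies condition (a) of the theorem.
The function $\varphi=(1+\delta)h$ does not, because $\varphi(\varphi(t))\ge(1+\delta)\log t$.
\end{proof}

\begin{examples}
The following statements combine the corollary with Examples \ref{exscale}.
\begin{itemize}
\item[(a)] A single computable word satisfies $E_\bx(n)=O\bigl(2^{\,n-(\log n)^C}\bigr)$ for every $C$. This improves \eqref{shallit} by more than any power of $n$.
\item[(b)] For every word and every $\alpha>0$ we have $E_\bx(n)>2^{\,n-n^\alpha}$ infinitely often. In particular no binary word has excess $O(c^n)$ with $c<2$.
\end{itemize}
\end{examples}

\subsection*{Application}

Let $\bx$ be the binary expansion of $\theta\in[0,1)$.
Then $D_\bx(n)$ is the number of dyadic intervals $[j2^{-n},(j+1)2^{-n})$ that contain none of the points $2^i\theta \bmod 1$, $0\le i<2^n$.
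In an integer base $b\ge3$, the words of \cite{BH} give a number whose first $b^n$ iterates visit all $b$-adic intervals of level $n$, for every $n$.
Corollary \ref{half} describes what happens in base $2$.

\begin{corollary}
For every $\theta\in[0,1)$ and $\delta>0$ there are infinitely many $n$ such that the first $2^n$ points of the orbit of $\theta$ under the doubling map miss more than $2^{\,n-(1+\delta)h(n)}$ dyadic intervals of length $2^{-n}$.
For some computable $\theta$ they miss at most $2^{\,n-(1-o(1))h(n)}$ of them.
\end{corollary}

\bigskip
It remains to prove the theorem. The implication (b)$\Rightarrow$(c) is \eqref{DE}.

\begin{proof}[Proof of Theorem \ref{main}, {\rm(c)}$\Rightarrow${\rm(a)}]
Suppose that (c) holds and (a) fails.
Since $\varphi$ is increasing, the upper limit in (a) also exceeds $1$ along the powers of two.
So we can choose $\lambda<1$ and $\delta>0$ such that
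\begin{equation}\label{fails}
\lambda\,\varphi(\varphi(\ell))\ge(1+\delta)\log\ell
\end{equation}
for infinitely many powers of two $\ell$. We let $\ell\to\infty$ through these values.
Put $\psi=\lambda\varphi$ and $m=\lfloor\psi(\ell)/2\rfloor$, so that $m\to\infty$ and $m\le\ell$.
By (c), $D_\bx(n)+1\le2^{\,n-\psi(n)}$ for all large $n$. Theorem \ref{rigid} gives
\begin{equation}\label{twosums}
\frac1{9\ell}\le\sum_{n=m}^{\ell}2^{-\psi(n)}+\sum_{n=\ell+1}^{\ell+m}2^{\,n-\ell-\psi(n)} .
\end{equation}
The second sum is at most $2^{\,m+1-\psi(\ell)}\le2^{\,1-\psi(\ell)/2}$, which is $o(1/\ell)$ by \eqref{slow}.

For the first sum put $K=\psi(m)/\log m$, which is at least $2$ for large $\ell$.
As $\psi(t)/\log t$ is non-decreasing, $2^{-\psi(n)}\le n^{-K}$ for $n\ge m$. So the first sum is at most
$$
\sum_{n\ge m}n^{-K}\le2m^{1-K}=2^{-(1-o(1))\psi(m)} .
$$
By \eqref{slow} we have $\psi(m)\sim\lambda\varphi(\varphi(\ell))$, and \eqref{fails} shows that this sum is $o(1/\ell)$ too.
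This contradicts \eqref{twosums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(a)}$\Rightarrow${\rm(b)}]
Fix a non-decreasing sequence of positive integers $m(n)$ with $3\varphi(n)\le m(n)\le4\varphi(n)$ for all large $n$.
For $i\ge1$ put
$$
\nu(i)=\min\{n\ge1:m(n)\ge i\},\qquad\varepsilon_i=\min\Bigl(\frac12,\ \frac{4i^3}{\nu(i)}\Bigr),
$$
and take the random perturbation of Theorem \ref{cycles} with these densities.

\medskip\noindent\emph{There are few cycles.}
Let $n$ be large and $m=m(n)$. Then $\nu(m)\le n$, and $4m^3/n\le1/2$ by \eqref{slow}.
So $\varepsilon_m\ge4m^3/n$, and Theorem \ref{cycles} gives $\E\,c_n\le5\cdot2^{\,n-\varphi(n)}$.

\medskip\noindent\emph{The perturbation is sparse.}
As $i\to\infty$ we have $\nu(i)\to\infty$ and $i\le4\varphi(\nu(i))$. By \eqref{slow} and (a),
$$
\varphi(i)\le\varphi\bigl(4\varphi(\nu(i))\bigr)\le(1+o(1))\log\nu(i).
$$
Since $\log i=o(\varphi(i))$, this gives $\varepsilon_i\le2^{-(1-o(1))\varphi(i)}$. Also $\E|e_i|=\varepsilon_i2^{i-1}$.

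\medskip\noindent\emph{Choice of the perturbation.}
We have shown that
$$
b_n:=\E\bigl(c_n+|e_n|\bigr)\le2^{\,n-(1-o(1))\varphi(n)} .
$$
The random variable
$$
W=\sum_{n\ge1}\frac{c_n+|e_n|}{n^2b_n}
$$
has expectation $\pi^2/6$. Fix a perturbation with $W\le3$, so that $c_n+|e_n|\le3n^2b_n$ for all $n\ge1$.
The word of Theorem \ref{assembly} satisfies
$$
E_\bx(N)\le2N^3\Bigl(1+3N^2\sum_{n=1}^{N-1}b_n\Bigr).
$$
The terms with $n<N/2$ contribute $O(2^{N/2})$ to the sum, because $b_n\le2^{n+1}$.
For $N/2\le n<N$ we have $\varphi(n)\sim\varphi(N)$.
As $\log N=o(\varphi(N))$ and $\varphi(N)=o(N)$, we conclude that $E_\bx(N)\le2^{\,N-(1-o(1))\varphi(N)}$.

\medskip\noindent\emph{Computability.}
If $\varphi$ is computable, we may take $m(n)$ computable. Then $\varepsilon_i$ and $b_n$ are computable sequences of rationals.
Given values of $e_1,\dots,e_j$, of probability $\rho>0$, the conditional expectation of $W$ is a computable real number.
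Indeed, the $n$-th term depends only on $e_1,\dots,e_n$, and the terms with $n>J$ contribute at most $1/(\rho J)$.
We can therefore choose $e_1,e_2,\dots$ effectively, one after the other, so that the choice of $e_j$ raises the conditional expectation by at most $2^{-j}$.
All partial sums of $W$ are then at most $\pi^2/6+1<3$.
The perturbation is computable, and so is the word.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BH}
V. Becher and P. A. Heiber,
{\em On extending de Bruijn sequences,}
Inform. Process. Lett. 111 (2011), 930--932.

\bibitem{dB}
N. G. de Bruijn,
{\em A combinatorial problem,}
Proc. Konink. Nederl. Akad. Wetensch. 49 (1946), 758--764.

\bibitem{CRS}
\'E. Charlier, N. Rampersad and J. Shallit,
{\em Enumeration and decidable properties of automatic sequences,}
Internat. J. Found. Comput. Sci. 23 (2012), 1035--1066.

\bibitem{FMS}
L. Fishman, K. Merrill and D. Simmons,
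{\em Uniformly de Bruijn sequences and symbolic Diophantine approximation on fractals,}
Ann. Comb. 22 (2018), 271--293.

\bibitem{Go}
S. W. Golomb,
{\em Shift Register Sequences,}
Holden-Day, San Francisco (1967).

\bibitem{Ha}
I. Halperin,
{\em The product of projection operators,}
Acta Sci. Math. (Szeged) 23 (1962), 96--99.

\bibitem{Kn}
H. Kneser,
{\em Reelle analytische L\"osungen der Gleichung $\varphi(\varphi(x))=e^x$ und verwandter Funktionalgleichungen,}
J. Reine Angew. Math. 187 (1950), 56--67.

\bibitem{Le}
A. Lempel,
{\em On a homomorphism of the de Bruijn graph and its applications to the design of feedback shift registers,}
IEEE Trans. Comput. C-19 (1970), 1204--1209.

\bibitem{RR}
D. Repke and W. Rytter,
{\em On semi-perfect de Bruijn words,}
Theoret. Comput. Sci. 720 (2018), 55--63.

\bibitem{Sh}
J. Shallit,
{\em An ``almost de Bruijn'' infinite binary word,}
arXiv:2612.20054 (2026).

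\end{thebibliography}
\end{document}
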